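# Eliminating long-range interactions to arbitrary order in the preparation of cluster states in quantum molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interactions between non-neighboring double-dot qubits can be removed by switching their signs, but the number of steps grows with the array size and the required accuracy. We prove that for $N$ qubits in $d=1,2$ dimensions, the least infidelity that any commuting scheme reaches with $L$ steps and bounded coupling time is of order $\min\{1,NL^{-6/d}\}$, provided $N\gg L$. We then pass this limit by inserting global single-qubit rotations, which turn the residual interactions into terms that leave the initial product state unchanged. For every fixed $n$, the infidelity becomes $O(NL^{-6n/d})$ at a coupling time independent of $N$. Letting $n$ grow, we prepare the whole cluster state with infidelity $\epsilon$ using $\exp[O((\log\log(N/\epsilon))^2)]$ steps, with the same bound on the time. The rotation angles do not depend on the unwanted couplings, and no ancilla, measurement or time reversal is used.

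---

A pair of quantum dots holding two electrons, or quantum molecule, stores a qubit in its singlet and triplet states [1]. The Coulomb force entangles an array of such molecules all at once, which makes it a natural source of cluster states for one-way computation [2]. The same force also couples molecules that are not neighbors. Guo, Hao, Tu, Zhu and Guo [3] canceled the largest of these couplings by switching the charge states of the molecules. Their scheme doubles the preparation time of a chain and leaves a residual coupling of about 1%. For a square array it triples the time and removes the diagonal couplings. Such sign switching is a form of refocusing. With Hadamard matrices [4], all unwanted couplings can be removed at constant time overhead, but Janzing, Wocjan and Beth showed that exact removal takes of order $N$ steps [5]. Votto, Zeiher and Vermersch introduced a cutoff distance, which gives a power of $N/\epsilon$ steps for error $\epsilon$ [6], and Liu and Plenio designed selective spin-flip sequences for cluster states [7]. Composite pulses correct the strength of an individual Ising gate [8,9], and robust many-qubit preparations have been optimized numerically [10,11]. To our knowledge, every proven bound for removing a power-law tail has a cost that is a power of $N/\epsilon$. Here we show that this cost is unavoidable when all steps commute, and that global rotations reduce it to $\exp[O((\log\log(N/\epsilon))^2)]$. The gain comes from the fact that only one input state has to be treated correctly.

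We use the model of Ref. [3]. The $N$ molecules fill a cube of the lattice $\mathbb Z^d$, with spacing $b$, and the two dots of a molecule are a distance $a$ apart. The triplet is $|0\rangle$, the singlet is $|1\rangle$, and $P_i=|1\rangle\langle1|_i$. The bias of molecule $i$ puts its singlet in the charge state $(0,2)$, $(1,1)$ or $(2,0)$, which we label $s_i=+1,0,-1$. Up to a constant,

$$
H=\sum_{i<j}s_is_jE_+(r_{ij})P_iP_j,\qquad E_+(r)\propto\frac1{rb}-\frac1{\sqrt{a^2+r^2b^2}},\tag{1}
$$

where $r_{ij}$ is the distance in lattice units. We measure time in units of $t_0=\pi\hbar/E_+(1)$ and set $g(r)=E_+(r)/E_+(1)$. Since $E_+(r)\propto r^{-3}/[y(1+y)]$ with $y=\sqrt{1+a^2/(rb)^2}$, we have

$$
g(1)=1,\qquad r^{-\alpha}\le g(r)\le\kappa r^{-\alpha}\quad(r\ge1),\tag{2}
$$

with $\alpha=3$ and $\kappa=1+a^2/b^2$. Only Eq. (2) and $\alpha>d$ are used below. Constants may depend on $d$, $\alpha$ and $\kappa$.

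The initial state is $|\Omega\rangle=|+\rangle^{\otimes N}$, where $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. The cluster state is $C|\Omega\rangle$, where $C=\exp(-i\pi\sum_{\langle ij\rangle}P_iP_j)$ and the sum runs over nearest neighbors. An output $|\Psi\rangle$ has fidelity $F=|\langle\Omega|C|\Psi\rangle|^2$. A *step* holds a setting $s^{(l)}$ for a time $\tau_l$. We count both the coupling time $T=\sum_l\tau_l$ and the number of steps $L$, since each change of setting requires an adiabatic sweep.

A sequence of steps produces the operator

$$
B=\exp\Big(-i\pi\sum_{i<j}G_{ij}\,g(r_{ij})P_iP_j\Big),\qquad G_{ij}=\sum_{l=1}^L\tau_ls_i^{(l)}s_j^{(l)}.\tag{3}
$$

We call this a *commuting protocol*. We also allow such a protocol arbitrary $s_i\in[-1,1]$, single-qubit phase gates and bit flips. Acting on $|\Omega\rangle$, these gates only change signs of the $s_i$ and add single-qubit phases. Thus the protocols of Ref. [3], and Ising refocusing by spin flips, are included. We write

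$$
B=Ce^{-iV},\qquad V=\sum_{i\le j}\theta_{ij}P_iP_j,\qquad \eta=\max_i\sum_j|\theta_{ij}|,\tag{4}
$$

with $\theta_{ij}=\theta_{ji}\in[-\pi,\pi]$. The number $\eta$ is the largest total unwanted phase at one qubit.

The Hadamard construction with a cutoff [4–6] makes $\eta$ small as follows. Let $R\ge4$ be a power of two. Split the bonds of $\mathbb Z^d$ into $2d$ perfect matchings by direction and parity. The bonds of one matching fall into $R^d/2$ classes under translations by $R\mathbb Z^d$. Assign to each class its own row of a Hadamard matrix of order $R^d/2$. Both ends of every bond follow the signs in that row, in steps of duration $2/R^d$.

This matching contributes $1$ to $G_{ij}$ if $i$ and $j$ lie on bonds of the same class, and $0$ otherwise. For each $v\in\mathbb Z^d\setminus\{0\}$ it therefore leaves a qubit at most two unwanted partners, at distance at least $R|v|/2$. Running through all matchings gives a block with

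$$
L_B=dR^d,\qquad T_B=2d,\qquad \eta\le4\pi d\kappa\sum_{v\ne0}(R|v|/2)^{-\alpha}=c_0R^{-\alpha}.\tag{5}
$$

Its infidelity is $O(NL_B^{-2\alpha/d})$, by the case $n=1$ of Eq. (11) below.

We first show that no commuting protocol has a better exponent. *There are $c_1,c_2>0$ such that, for $L,T\ge1$ and $N\ge c_1LT^{d/\alpha}$, every commuting protocol with at most $L$ steps and time at most $T$ obeys*

$$
1-F\ge c_2\min\{1,\;NL^{-2\alpha/d}\,T^{-2-d/\alpha}\}.\tag{6}
$$

The proof extends the rank argument of Ref. [5] from exact simulation to approximate state preparation.

To relate the fidelity to the phases, take disjoint sets of qubits $I,J$ and put $\sigma=\sum_{i\in I,j\in J}\theta_{ij}^2$. Let $\rho$ be the reduced state of $e^{-iV}|\Omega\rangle$ on $I$. Then $F\le\|\rho\|$. Evaluating the purity in the computational basis gives

$$
F^2\le\operatorname{tr}\rho^2=\mathbb E\prod_{j\notin I}\cos^2\Big(\tfrac12\sum_{i\in I}\theta_{ij}z_i\Big)\le\mathbb E\cos Y,\qquad Y=\sum_{i\in I,j\in J}\theta_{ij}z_iz_j.\tag{7}
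$$

Here the $z_i$ are independent and equal $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. The last inequality drops the factors with $j\notin J$.

We have $\mathbb EY^2=\sigma/4$. The fourth moment of a linear form in the $z_i$ is at most three times its squared variance. Applying this first on $J$ and then, with Cauchy–Schwarz, on $I$ gives $\mathbb EY^4\le9\sigma^2/16$. Since $1-\cos Y\ge Y^2/2-Y^4/24$, we obtain $1-F^2\ge\sigma/16$ whenever $\sigma\le2$.

If $\sigma>2$, shrink $I,J$ to a minimal pair of sets with $\sigma>1$. If either set has more than one element, splitting it shows that now $\sigma\le2$. Otherwise a single phase with $1<|\theta|\le\pi$ remains, and $1-\mathbb E\cos Y=(1-\cos\theta)/4>1/16$. In all cases,

$$
1-F\ge\min\{\sigma,1\}/32.\tag{8}
$$

Now set $\xi=\lceil(\kappa T)^{1/\alpha}\rceil+2$ and $\nu=\lceil(2L)^{1/d}\rceil$. For a suitable $c_1$, the array contains at least $N/(2\nu\xi)^d$ disjoint cubic cells of side $\nu\xi$. In each cell choose $\nu^d$ parallel bonds $(x,x+e)$ on a grid of spacing $\xi$. Put the sites $x$ in $I$ and the sites $x+e$ in $J$.

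For $x\ne y$ in one cell, the distance $r$ from $x$ to $y+e$ lies between $\xi-1$ and $\sqrt d\,\nu\xi$. These sites are not neighbors, and $|G_{x,y+e}|g(r)\le1$. Their phase does not wrap around, so $|\theta_{x,y+e}|=\pi|G_{x,y+e}|g(r)$.

The matrix $(G_{x,y+e})_{x,y}$ of a cell has size at least $2L$ and rank at most $L$. Suppose all its diagonal entries have modulus at least $1/2$. Its off-diagonal part then maps each of $L$ orthonormal null vectors to a vector of length at least $1/2$. The squares of its off-diagonal entries thus sum to at least $L/4$, and the cell contributes at least $(\pi^2/4)L(\sqrt d\,\nu\xi)^{-2\alpha}$ to $\sigma$. If instead some diagonal entry has modulus below $1/2$, that bond has $|\theta|>\pi/2$ and alone contributes at least as much. Summing over cells and using Eq. (8) proves Eq. (6).

To pass this limit we add one operation: the same rotation about the $x$ axis on every qubit, applied while all $s_i=0$. In a molecule, such a rotation is generated by a magnetic field difference between the dots [12]. Let $Q_i=|-\rangle\langle-|_i$ and $Q=\sum_iQ_i$. For any operator $O$ write

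$$
O_\phi=e^{i\phi Q}Oe^{-i\phi Q}=\sum_{q\in\mathbb Z}e^{iq\phi}O^{(q)}.\tag{9}
$$

The component $O^{(q)}$ changes $Q$ by $q$. Since $|\Omega\rangle$ is the only state with $Q=0$, the component $O^{(0)}$ merely multiplies it by a number. We therefore need to cancel only the components with $q\ne0$.

Because $C^2=1$, an even power of the block is pure error: $B^r=e^{-irV}$. Choose positive even integers $r_1,\dots,r_M$ and angles $\phi_1,\dots,\phi_M$, and put $r_0=1$, $\phi_0=0$. With the rightmost factor acting first, prepare

$$
|\Psi\rangle=B\,B_{\phi_1}^{r_1}\cdots B_{\phi_M}^{r_M}|\Omega\rangle=CW(1)|\Omega\rangle,\qquad W(\lambda)=\prod_{k=0}^Me^{-i\lambda r_kV_{\phi_k}}.\tag{10}
$$

Products are ordered from left to right. The *length* of the sequence is $\ell=\sum_{k=0}^Mr_k$. It uses at most $\ell L_B$ steps, at most $\ell$ rotations, and time $\ell T_B$. We say that it has *order* $n$ if, for every $N$ and every $V$ of the form (4), all Taylor coefficients of $W(\lambda)$ of degree less than $n$ commute with $Q$. The bare block has order one and length one.

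*A sequence of order $n$ and length $\ell$ satisfies*

$$
1-F\le N(\ell\eta)^{2n}\qquad\text{whenever }\ell\eta\le\tfrac12.\tag{11}
$$

To see this, let $w_i(\lambda)=\langle\Omega|W^\dagger Q_iW|\Omega\rangle$. The order condition gives $Q_iW(\lambda)|\Omega\rangle=O(\lambda^n)$, so the Taylor series of $w_i$ starts at degree $2n$ or higher.

Regard $W$ as evolution for a time $\ell$ under a piecewise constant Hamiltonian. By the Dyson expansion, the coefficient of $\lambda^t$ in $W^\dagger Q_iW$, for $t\ge1$, is an integral of $t$-fold nested commutators with $Q_i-\frac12$ over a simplex of volume $\ell^t/t!$. Each term of the Hamiltonian is a coefficient $\theta$ times a projector on at most two qubits. Commutation with a projector does not increase the operator norm.

After $k-1$ commutators, each term acts on at most $k$ qubits. The next commutator therefore multiplies the sum of norms by at most $k\eta$. Starting from $\|Q_i-\frac12\|=\frac12$, the coefficient of $\lambda^t$ has norm at most $\frac12(\ell\eta)^t$. Hence $w_i(1)\le\frac12\sum_{t\ge2n}(\ell\eta)^t\le(\ell\eta)^{2n}$. Equation (11) follows from $1-|\Omega\rangle\langle\Omega|\le Q$.

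As a first example, $V$ has components with $|q|\le2$ only, so order two is reached when $\sum_kr_ke^{iq\phi_k}=0$ for $q=1,2$. A solution is

$$
r_1=\dots=r_4=2,\qquad(\phi_1,\dots,\phi_4)=(\phi_+,-\phi_+,\phi_-,-\phi_-),\qquad\cos\phi_\pm=\frac{-1\pm3\sqrt3}{8},\tag{12}
$$

because $\cos q\phi_++\cos q\phi_-=-1/4$ for both values of $q$. This sequence has $\ell=9$ and removes the leading effect of every unwanted coupling, at every distance. With the block (5), it already doubles the exponent of $L$ permitted by Eq. (6).

Inserting phased operations that ideally equal the identity is the idea of composite pulses [8,13]. Selecting values of $q$ by phase cycling comes from multiple-quantum NMR [14]. We raise the order with rescaled copies of a sequence, in the spirit of Refs. [15,16]. For even $r>0$, the operator $W_\phi(r\lambda)$ contains only even powers of the block, so it may be appended on the right of $W(\lambda)$.

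One order can be gained in closed form. If $W$ has order $m$, consider $W(\lambda)\prod_{k=1}^{4m+1}W_{\phi_k}(2\lambda)$, with new angles $\phi_k$. At degree $m$, its component with $q\ne0$ is that of $W$ multiplied by $1+2^m\sum_ke^{iq\phi_k}$, and only $|q|\le2m$ occurs. Let $Z(x)$ be the degree-$2m$ Taylor polynomial of $(1-x)^{-2^{-m}}$, and define the angles by

$$
Z(x)+x^{4m+1}Z(1/x)=\prod_{k=1}^{4m+1}(1-e^{i\phi_k}x).\tag{13}
$$

The coefficients of $Z$ are positive and strictly decreasing. By the Eneström–Kakeya theorem, $Z$ has no zero in the closed unit disk. The maximum principle then gives $|x^{4m+1}Z(1/x)/Z(x)|<1$ inside the disk. The left side of Eq. (13) has no zero there and, being palindromic, none outside the disk. The angles are therefore real.

Taking logarithms gives $\sum_ke^{iq\phi_k}=-2^{-m}$ for $1\le q\le2m$, so the new sequence has order $m+1$. Its length has grown by a factor $8m+3$, and order $n$ is reached with $\ell\le8^{n-1}n!$.

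This factorial growth can be avoided. *For every $n\ge2$ there is a sequence of order $n$ and length*

$$
\ell_n\le\exp[O((\log n)^2)].\tag{14}
$$

We prove this by doubling the order at a cost polynomial in the order. As in zero-noise extrapolation [17], we extrapolate from amplified errors, here $W(2\lambda),W(4\lambda),\dots$. The difficulty is that the components with $q=0$ are never canceled. They conjugate the error of each copy differently, and we cannot run them backward. The following arrangement makes this conjugation a polynomial in the position of the copy, so that it too can be extrapolated away.

Let $W$ have order $m$, and set

$$
D=4m,\qquad\beta=2D+1,\qquad K=10^8D^{10}\beta.
$$

Let $\mathcal U$ be the set of integer triples $u=(k,j,h)$ with $1\le h\le k\le K$ and $1\le j\le K$, and let $u_*=(0,\frac12,0)$. We show below that there are angles $\phi_u$ with

$$
p(u_*)+\sum_{u\in\mathcal U}e^{iq\phi_u}p(u)=0\tag{15}
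$$

for all $0<|q|\le D$ and all polynomials $p$ of total degree at most $D$. Granting this, define

$$
W'(\lambda)=W(\lambda)\prod_{k=1}^K\prod_{j=1}^K\prod_{h=1}^kW_{\phi_{(k,j,h)}}(2j\lambda).\tag{16}
$$

We claim that $W'$ has order $2m$.

We work with formal power series in $\lambda$. Put $S=W^{(0)}=1+O(\lambda)$ and $\Delta_q=S^{-1}W^{(q)}$, so that $W_\phi=S(1+\sum_{q\ne0}e^{iq\phi}\Delta_q)$. Each $\Delta_q$ is $O(\lambda^m)$. For $|q|>D$ it is $O(\lambda^{2m})$, because each factor of $V$ changes $Q$ by at most two.

The product of the factors $S$ in the triple product, up to and including position $u$, is

$$
A(u)=\Theta(k)\,\Pi(k,j)\,S(2j\lambda)^h,\qquad \Pi(k,j)=\prod_{i=1}^{j-1}S(2i\lambda)^k,\qquad\Theta(k)=\prod_{i=1}^{k-1}\Pi(i,K+1).\tag{17}
$$

Move these factors to the right. Terms with two or more factors $\Delta$ are $O(\lambda^{2m})$, so

$$
W'=S(\lambda)\Big[1+\sum_{0<|q|\le D}\Big(\Delta_q(\lambda)+\sum_{u\in\mathcal U}e^{iq\phi_u}\Gamma_q(u)\Big)\Big]\Theta(K+1)+O(\lambda^{2m}),\tag{18}
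$$

where $\Gamma_q(u)=A(u)\Delta_q(2j\lambda)A(u)^{-1}$.

Hold $K$ fixed. Say that a series has *rate* $c$ if its coefficient of $\lambda^t$ is an operator-valued polynomial in $k,j,h$ of total degree at most $ct$. Multiplication of series preserves this property. The expansion $S^h=\sum_i\binom hi(S-1)^i$ shows that $S(2j\lambda)^h$ has rate 2, and that $\Pi(k,K+1)$ has rate 1.

A product over a range $1\le i<j$ of factors $1+O(\lambda)$ raises the rate by at most one. Indeed, its coefficient of $\lambda^t$ involves at most $t$ nested sums, and each summation raises the degree of a polynomial by one. Thus $\Pi(k,j)$ has rate 3 and $\Theta(k)$ has rate 2. Both $A$ and $A^{-1}=\sum_{i\ge0}(1-A)^i$ have rate 3.

Consider the coefficient of $\lambda^t$ in $\Gamma_q$ for $t<2m$. At least $m$ powers of $\lambda$ come from $\Delta_q(2j\lambda)$, which has rate 1. This coefficient is therefore a polynomial of degree at most $t+2(t-m)<D$. By Eq. (15), the inner sum in Eq. (18) equals $-\Gamma_q(u_*)+O(\lambda^{2m})$, where the value at $u_*$ is defined by these polynomials.

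It remains to evaluate them. The polynomial formula for $\Pi$ is valid for all integers $k\ge0$ and $j\ge1$. Hence $\Pi(0,j)=1$ for all positive integers $j$, and so identically in $j$. Likewise, $\Theta(k+1)=\Theta(k)\Pi(k,K+1)$ holds for all positive integers $k$ and is a polynomial identity. At $k=0$ it gives $\Theta(0)=\Theta(1)=1$. Therefore

$$
A(u_*)=1,\qquad\Gamma_q(u_*)=\Delta_q(\lambda).\tag{19}
$$

The square bracket in Eq. (18) is $1+O(\lambda^{2m})$, and the other two factors commute with $Q$. So $W'$ has order $2m$.

The length has grown by the factor $1+K^2(K+1)^2/2\le K^4=O(m^{44})$. Starting from the bare block, $t$ doublings give order $2^t$ with $\log_2\ell\le22t^2+O(t)$. This is Eq. (14). Raising an order recursively through polynomial moment conditions has a precedent in Dudík and Schulman's words with equal subsequence counts [18]. Moment conditions also underlie the weak-coupling decoupling sequences of Kim and Marvian [19].

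We now construct the angles in Eq. (15). The argument displaces an approximate solution along a gradient, an idea used for spherical designs in Ref. [20]. Let $\mathcal P$ be the real prism $0\le h\le k\le K$, $0\le j\le K$, which contains $\mathcal U$ and $u_*$. Let $\mathcal F$ be the finite-dimensional real space of functions

$$
f(u,\phi)=\operatorname{Re}\sum_{q=1}^Dp_q(u)e^{iq\phi},
$$

where the $p_q$ are complex polynomials of degree at most $D$. We use the supremum norm on $\mathcal P\times\mathbb R$ and write $f'=\partial_\phi f$.

Bernstein's inequality gives $\|f'\|\le D\|f\|$. Wilhelmsen's inequality [21] states that, on a convex body of minimal width $w$, a real polynomial of degree at most $D$ obeys $\sup|\nabla p|\le(4D^2/w)\sup|p|$. Here $w=K/\sqrt2$, so

$$
|\nabla_uf|\le6D^2\|f\|/K.\tag{20}
$$

Take reference angles $\psi_u=2\pi j/\beta$ and define the convex function

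$$
\Phi(f)=f(u_*,0)+\sum_{u\in\mathcal U}\max_{\phi\in\mathbb R}\big[f(u,\phi)-D^2(\phi-\psi_u)^2\big].\tag{21}
$$

For $\|f\|<2$, each bracket has a strictly negative second derivative in $\phi$. Its maximizer $\phi_u(f)$ is then unique and depends smoothly on $f$. The derivative of $\Phi$ in a direction $f_1\in\mathcal F$ is $f_1(u_*,0)+\sum_uf_1(u,\phi_u(f))$.

The maximizers at a critical point therefore satisfy Eq. (15), with negative $q$ following by conjugation. Since $\Phi(0)=0$, it suffices to prove $\Phi(f)>0$ for $\|f\|=1$, for then the minimum over the unit ball lies in its interior.

Let $\|f\|=1$. Choosing $\phi=\psi_u+f'(u,\psi_u)/(3D^2)$ and using $|f''|\le D^2$ gives

$$
\Phi(f)\ge-1+\sum_uf(u,\psi_u)+\frac1{6D^2}\sum_uf'(u,\psi_u)^2.\tag{22}
$$

Divide $\mathcal U$ into runs of $\beta$ consecutive values of $j$ at fixed $k,h$. By Eq. (20), moving the first argument within a run changes $f$ by at most $\delta=6D^2\beta/K=6\times10^{-8}D^{-8}$, and changes $f'$ by at most $D\delta$. With its first argument frozen, $f$ sums to zero over the $\beta$ equally spaced angles of a run. The first sum in Eq. (22) is thus at least $-K^3\delta$.

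For the second sum, choose a point of $\mathcal P$ where $\max_\phi|f|=1$. Shrink $\mathcal P$ toward this point by the factor $1/(21D^2)$. Since $\mathcal P$ has diameter $\sqrt3K$, Eq. (20) gives $\max_\phi|f(v,\phi)|\ge1/2$ throughout the shrunken prism. That prism contains an axis-parallel cube of side $K/(42D^2)$, whose interior holds at least $[K/(50D^2)]^3$ points $v$ of $\mathcal U$. At each of them, discrete Parseval and Cauchy–Schwarz give

$$
\frac1\beta\sum_{i=1}^{\beta}f'(v,2\pi i/\beta)^2=\frac12\sum_qq^2|p_q(v)|^2\ge\frac3{\pi^2}\Big(\sum_q|p_q(v)|\Big)^2\ge\frac3{4\pi^2}.\tag{23}
$$

On any run containing such a point, the root mean square of $f'(u,\psi_u)$ is therefore at least $\sqrt3/(2\pi)-D\delta>1/4$. Inserting both estimates in Eq. (22), we find

$$
\Phi(f)\ge-1+\frac{K^3}{D^8}\Big(\frac1{96\cdot50^3}-6\times10^{-8}\Big)>0.\tag{24}
$$

This proves Eq. (15) and completes the proof of Eq. (14). The angles for each doubling come from a convex minimization in $O(m^4)$ variables that involves neither $N$ nor the couplings.

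We can now use the Hadamard block (5) in the sequence (10). For fixed $n$ and large $R$, Eq. (11) gives

$$
T=2d\,\ell_n,\qquad L\le d\,\ell_nR^d,\qquad1-F\le N(c_0\ell_nR^{-\alpha})^{2n}=O(NL^{-2n\alpha/d}),\tag{25}
$$

where the last constant depends on $n$. Thus any inverse power of $L$ is attainable at a coupling time independent of the size and the accuracy.

Alternatively, given a target infidelity $\epsilon$, take $n=\lceil\frac12\log_2(N/\epsilon)\rceil$. Let $R\ge4$ be the least power of two with $c_0\ell_nR^{-\alpha}\le1/2$. Then $1-F\le N4^{-n}$ and $L=O(\ell_n^{1+d/\alpha})$. With Eq. (14), this gives our main result. *For every $N$ and $\epsilon$, the cluster state can be prepared with*

$$
1-F\le\epsilon,\qquad L,\,T\le\exp\!\big[O\big((\log\log(N/\epsilon))^2\big)\big]\quad\text{as }N/\epsilon\to\infty.\tag{26}
$$

By Eq. (6), a commuting protocol with $\epsilon<c_2$ must let $L$ or $T$ grow as a positive power of $N$. At bounded time and fixed small $\epsilon$, it needs of order $N^{1/6}$ steps for a chain of molecules and $N^{1/3}$ steps for a square array. The cost in Eq. (26) is smaller than every power of $N$. Table I collects these results.

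In a real device the distances between dots are not exactly known. The angles in Eq. (10) do not depend on $V$, so static disorder in the long-range couplings is covered whenever the upper bound in Eq. (2) holds. Disorder on the nearest-neighbor bonds, which the sequences of Ref. [3] leave uncorrected, is suppressed as well. A relative error of at most $\zeta$ on these bonds adds at most $2\pi d\zeta$ to $\eta$, and so enters Eq. (11) only at order $\zeta^{2n}$. The condition $\ell_n\eta\le1/2$ then limits the usable order.

Several limitations remain. We have assumed ideal sweeps and rotations and have neglected decoherence. The coupling time exceeds that of Ref. [3], and we claim no advantage for small arrays. The constants in the doubling construction are very large, so Eqs. (12) and (13) are the appropriate choices at low order.

We also do not know whether Eq. (14) is optimal. For one qubit with $V=P_1$, the amplitude $\langle-|W(\lambda)|+\rangle$ is a polynomial of degree at most $\ell$ in $e^{-i\lambda}$. It equals one at $\lambda=\pi$ and vanishes to order $n$ at $\lambda=0$, so $\ell\ge n$. Whether a length polynomial in $n$ suffices is open.

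In conclusion, we have determined the best accuracy scaling that commuting sign switching can achieve in preparing cluster states with power-law interactions, and have given a scheme that exceeds it. Global rotations make the residual evolution conserve the number of excitations above the initial state to any prescribed order. This suppresses the couplings between all non-neighboring molecules at once, and it reduces the number of steps from a power of $N/\epsilon$ to a quasi-polynomial in $\log(N/\epsilon)$.

---

[1] J. R. Petta *et al.*, Science **309**, 2180 (2005).

[2] R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).

[3] G.-P. Guo, X.-J. Hao, T. Tu, Z.-C. Zhu and G.-C. Guo, arXiv:quant-ph/0703239.

[4] D. W. Leung, I. L. Chuang, F. Yamaguchi and Y. Yamamoto, Phys. Rev. A **61**, 042310 (2000).

[5] D. Janzing, P. Wocjan and T. Beth, arXiv:quant-ph/0203061.

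[6] M. Votto, J. Zeiher and B. Vermersch, arXiv:2311.10600.

[7] Y. Liu and M. B. Plenio, arXiv:2408.17265.

[8] J. A. Jones, Phys. Rev. A **67**, 012317 (2003).

[9] Z. Qin, W.-R. Lee, B. DeMarco, B. Gadway, S. Kotochigova and V. W. Scarola, Phys. Rev. Research **3**, 043118 (2021).

[10] L. Stefanescu *et al.*, arXiv:2412.05656.

[11] N. H. Le, F. Mintert and E. Ginossar, arXiv:2603.03639.

[12] S. Foletti, H. Bluhm, D. Mahalu, V. Umansky and A. Yacoby, Nat. Phys. **5**, 903 (2009).

[13] S. Wimperis, J. Magn. Reson. A **109**, 221 (1994).

[14] W. S. Warren, D. P. Weitekamp and A. Pines, J. Chem. Phys. **73**, 2084 (1980).

[15] K. R. Brown, A. W. Harrow and I. L. Chuang, Phys. Rev. A **70**, 052318 (2004).

[16] K. Khodjasteh, D. A. Lidar and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).

[17] K. Temme, S. Bravyi and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017).

[18] M. Dudík and L. J. Schulman, J. Combin. Theory A **103**, 337 (2003).

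[19] L. Kim and M. Marvian, arXiv:2602.05343.

[20] A. Bondarenko, D. Radchenko and M. Viazovska, Ann. Math. **178**, 443 (2013).

[21] D. R. Wilhelmsen, J. Approx. Theory **11**, 216 (1974).

---

**Table I.** Cost of preparing a cluster state of $N$ molecules ($\alpha=3$, $d=1,2$). The lower bound in the third row holds for $\epsilon<c_2$, as long as the listed number of steps is $O(N)$.

| Protocol | Steps $L$ | Coupling time (units of $t_0$) | Infidelity |
|---|---|---|---|
| Fixed sequences of Ref. [3] | constant | 2 (chain), 3 (square array) | bounded away from 0 for large $N$ |
| Exact refocusing [5] | $\Theta(N)$ | $2d$ | 0 |
| Best commuting protocol at bounded time, Eqs. (5) and (6) | $\Theta((N/\epsilon)^{d/6})$ | $2d$ | $\le\epsilon$ |
| Fixed order $n$, Eq. (25) | $O((N/\epsilon)^{d/(6n)})$ | $2d\,\ell_n$ | $\le\epsilon$ |
| Growing order, Eq. (26) | $\exp[O((\log\log(N/\epsilon))^2)]$ | same bound as $L$ | $\le\epsilon$ |
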